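\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Exact Thresholds for Chaos in the Minimal RS Flip-Flop Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal planar model of the RS flip-flop circuit has regular dynamics, but
Rahman and Blackmore showed that perturbations of arbitrarily small amplitude
can make it chaotic. We determine exactly how steep such perturbations must be.
Chaos can be produced with arbitrarily small amplitude and Lipschitz constant
at most $L$ if and only if $L\geq 2\sin(k\pi/10)$, where $k=1$ for general
perturbations of the outputs, $k=2$ for independent distortions of the two
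inputs, and $k=3$ for identical distortions of the two inputs. Below each
threshold, every orbit converges to a fixed point or a 2-cycle. At the first
threshold, every orientation-preserving smooth embedding of the disk into
itself already occurs as a return map, so horseshoes and hyperbolic strange
attractors appear together. For input distortions of unrestricted amplitude,
the threshold is shown to be $1$.
\end{abstract}

\bigskip

\textbf{Two cross-coupled NOR gates form an RS flip-flop (RSFF), one of the
basic memory elements of digital electronics. Some realizations of this circuit
behave chaotically, although its simplest mathematical model does not. The
difference can be caused by a deviation from the ideal response that is too
small to be seen in the voltage levels, provided that it varies quickly enough.
A designer who wishes either to exclude chaos or to use it therefore needs a
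tolerance on slopes as well as on voltages. We compute this tolerance for the
minimal model. It is about $0.618$ if the outputs are disturbed, $1.176$ if the
inputs are distorted separately, and $1.618$ if they are distorted in the same
way. The last two numbers measure how much protection is gained by matching the
two halves of the circuit.}

\section{Introduction}

Chaotic RSFF circuits have been designed around Chua's circuit by Cafagna and
Grassi \cite{CG}, and built and measured by Rahman, Jordan and Blackmore
\cite{RJB}. Since the differential equations of such circuits are unwieldy,
their behavior is often studied by means of iterated maps. A planar map chosen
to imitate the observed dynamics was analyzed in \cite{BRS}, and models based
on tent maps were analyzed in \cite{RJB}. Our subject is the \emph{minimal
model} $F$, which Rahman and Blackmore \cite{RB} derived from the bilinear
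extension of the NOR gate.

The main result of \cite{RB} is that arbitrarily $C^{0}$-small perturbations of
$F$ can have horseshoes, snap-back repellers, strange attractors and other
complicated dynamics. It is also stated there, with an indication of proof,
that $F$ is $C^{1}$-structurally stable. The authors infer that chaos requires
perturbations with large derivatives, and they suggest that symmetry-breaking
may play a part. Their simulations use a more special kind of perturbation, in
which each input passes through a scalar distortion before it reaches its gate.
This leaves three questions. How large must the derivatives be? What can be
proved for input distortions? Does symmetry matter?

As far as we know, neither the later work on the circuit nor the general theory
answers these questions. Bortolan \emph{et al}.\ \cite{BCCP} proved stability
results for Morse--Smale systems under Lipschitz perturbations, but for
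sufficiently small Lipschitz constants. In the other direction, de Faria,
Hazard and Tresser \cite{FHT} showed that infinite entropy is generic in
certain H\"older and Sobolev topologies. The closest convergence theorem is
that of Marcus and Westervelt \cite{MW}, according to which an iterated-map
neural network with symmetric linear coupling and sigmoid responses has only
fixed points and 2-cycles as attractors. Recently, Avram \cite{Av} found a
sharp slope threshold for a class of positive feedback systems, which separates
global stability from multistability. The thresholds sought here separate
convergence from chaos. For input distortions they lie in a range where the
responses are not monotone and there may be infinitely many 2-cycles, and the
coupling is nonlinear.

We answer all three questions. In Section 2 we recall the model, define three
classes of perturbations and state the main theorem, which gives the exact
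threshold for each class. In Section 3 we show that the orbits of any
perturbation of small amplitude end up near the fixed point or the 2-cycle of
$F$. Output perturbations are treated in Section 4 and input distortions in
Section 5; in each case we first prove regularity below the threshold and then
construct chaos at it. The principal tool in Section 5 is a Lyapunov function,
corrected for the nonlinearity of $F$ by integration along a curve that
contains all the possible limit points. Section 6 compares these results with
the case of large amplitude, and Section 7 lists what remains open.

\section{The Minimal Model and Its Perturbations}

The NOR gate is represented by $(x,y)\mapsto(1-x)(1-y)$, so the outputs
$\xi,\eta$ of the flip-flop are related to its inputs $x,y$ by
\begin{equation}
\xi=(1-x)(1-\eta),\qquad \eta=(1-y)(1-\xi). \label{gates}
\end{equation}
Solving these equations on the convex set
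$X:=[0,1]^{2}\smallsetminus\{(0,0),(1,1)\}$ gives the minimal model of
\cite{RB},
\begin{equation}
F(x,y)=(\xi,\eta):=\left(\frac{y(1-x)}{D},\frac{x(1-y)}{D}\right),\qquad
D:=x+y-xy. \label{model}
\end{equation}
We use the Euclidean norm $|\cdot|$ and its operator norm $\|\cdot\|$, and
smooth means $C^{\infty}$. The identity matrix is $I$, and $R(x,y):=(y,x)$.
Throughout,
\[
\phi:=\frac{1+\sqrt5}{2},\qquad g:=\frac1\phi,\qquad\text{so that}\qquad
\phi=1+g,\quad g+g^{2}=1 .
\]

\subsection{Basic properties of the model}

The following facts, most of which appear in \cite{RB}, are obtained by direct
calculation from (\ref{model}).

\begin{itemize}
\item[(A1)] $F$ maps $X$ into itself and commutes with $R$. On $X$ we have
$0<D=1-(1-x)(1-y)\leq1$ and
\[
\xi-\eta=(y-x)/D,\qquad 1-\xi-\eta=xy/D .
\]

\item[(A2)] The derivative is
\[
F'(x,y)=D^{-2}\begin{pmatrix}-y & x(1-x)\\ y(1-y) & -x\end{pmatrix}.
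\]

\item[(A3)] On the diagonal, $F$ acts as $f(x):=(1-x)/(2-x)$. This function maps
$[0,1]$ into $[0,1/2]$, where $|f'|\leq4/9$, and it fixes $x_{\ast}:=g^{2}$.

\item[(A4)] At the fixed point $p_{\ast}:=(x_{\ast},x_{\ast})$,
\[
A:=F'(p_{\ast})=-I+gR,\qquad A^{-1}=-(\phi I+R).
\]
The matrix $A$ is symmetric, with eigenvalues $-\phi$ and $-g^{2}$.

\item[(A5)] The points $e_{0}:=(1,0)$ and $e_{1}:=(0,1)$ form a 2-cycle $\zeta$,
with $F'(e_{0})=\diag(0,-1)$ and $F'(e_{1})=\diag(-1,0)$. Thus $(F^{2})'$
vanishes on $\zeta$.
\end{itemize}

\subsection{Three classes of perturbations}

Given an \emph{amplitude} $\epsilon>0$ and a \emph{slope} $L\geq0$, we define
three classes of maps $G:X\rightarrow X$.

\begin{itemize}
\item[(P1)] $\mathcal{P}_{1}(\epsilon,L)$ consists of the \emph{output
perturbations} $G=F+P$, with $\sup|P|\leq\epsilon$ and $\Lip P\leq L$.

\item[(P2)] $\mathcal{P}_{2}(\epsilon,L)$ consists of the \emph{input
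distortions} $G=F\circ\psi$, where $\psi(x,y)=(\psi_{1}(x),\psi_{2}(y))$ maps $X$
into itself, and the functions $\psi_{i}:[0,1]\rightarrow[0,1]$ satisfy
$\sup|\psi_{i}-\id|\leq\epsilon$ and $\Lip(\psi_{i}-\id)\leq L$.

\item[(P3)] $\mathcal{P}_{3}(\epsilon,L)$ consists of the members of
$\mathcal{P}_{2}(\epsilon,L)$ with $\psi_{1}=\psi_{2}$.
\end{itemize}

\noindent The theorems of \cite{RB} concern perturbations of the first form,
while its simulations use the second.

We call $G$ \emph{regular} if $G^{2n}(p)$ converges in $X$ for every $p\in X$;
that is, if every orbit converges to a fixed point or a 2-cycle. We call $G$
\emph{chaotic} if it has positive topological entropy on some compact forward
invariant set. Every recurrent point of a regular map is fixed by $G^{2}$, so a
regular map is not chaotic, by the variational principle \cite{KH}. Set
$L_{k}:=2\sin(k\pi/10)$, so that
\[
L_{1}=g\approx0.618,\qquad L_{2}=\sqrt{1+g^{2}}\approx1.176,\qquad
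L_{3}=\phi\approx1.618 .
\]

\begin{theorem}
\label{main} There are constants $\epsilon_{0},C>0$ such that for
$0<\epsilon\leq\epsilon_{0}$ and $k=1,2,3$:
\begin{itemize}
\item[(i)] every map in $\mathcal{P}_{k}(\epsilon,L_{k}-C\epsilon)$ is regular;
\item[(ii)] $\mathcal{P}_{k}(\epsilon,L_{k}-\epsilon/8)$ contains a smooth
chaotic map.
\end{itemize}
In particular, $\mathcal{P}_{k}(\epsilon,L)$ contains a chaotic map for every
$\epsilon>0$ if and only if $L\geq L_{k}$.
\end{theorem}

The theorem also shows that the correction to each threshold at amplitude
$\epsilon$ is of exact order $\epsilon$. It is the combination of Theorems
\ref{reg1}, \ref{univ}, \ref{reg23} and \ref{chaos23} below. Unless we say
otherwise, the constants implied by $O(\cdot)$ are absolute; in particular,
they do not depend on $G$ or $C$.

\section{Orbits and Pseudo-orbits of the Minimal Model}

Our first lemma is stated in \cite{RB}. We include its short proof.

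\begin{lemma}
\label{basin} Every orbit of $F$ on the diagonal converges to $p_{\ast}$, and
every other orbit converges to $\zeta$.
\end{lemma}

\begin{proof}
The first claim follows from (A3). Let $d(x,y):=|x-y|$. By (A1),
$d\circ F=d/D\geq d$. Along an orbit off the diagonal, $d$ therefore has a
positive limit, which forces $D\rightarrow1$. After one step the orbit lies in
the triangle $x+y\leq1$, where $D=1$ only at $e_{0}$ and $e_{1}$.
\end{proof}

An $\epsilon$\emph{-pseudo-orbit} is a sequence $(p_{n})_{n\geq0}$ in $X$ with
$|p_{n+1}-F(p_{n})|\leq\epsilon$. The next result reduces our problem to a local
one, in spite of the singularity of $F$ at the origin.

\begin{lemma}
\label{local} There is a constant $C_{0}$ such that, for all sufficiently small
$\epsilon$, every $\epsilon$-pseudo-orbit eventually either stays within
$C_{0}\epsilon$ of $p_{\ast}$, or lies alternately within $C_{0}\epsilon$ of
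$e_{0}$ and of $e_{1}$.
\end{lemma}

\begin{proof}
Let $s:=x+y$ and assume that $\sqrt2\,\epsilon\leq0.1$. From (A1) and
$xy\leq s^{2}/4$ we obtain
\[
1-\frac{s}{4-s}\leq\xi+\eta\leq1 .
\]
Hence $s(p_{n})\leq1.1$ for $n\geq1$, and $s(p_{n})\geq1/2$ for $n\geq2$. The
compact convex set $K:=\{p\in[0,1]^{2}:1/2\leq s\leq1.1\}$ is mapped into itself
by $F$, and $F$ has a Lipschitz constant $\Lambda$ on it. Thus
\begin{equation}
|p_{n+m}-F^{m}(p_{n})|\leq(1+\Lambda+\cdots+\Lambda^{m-1})\epsilon
\qquad(n\geq2). \label{track}
\end{equation}

Fix $r>0$ so small that $|F^{2}(p)-e_{j}|\leq\frac12|p-e_{j}|$ within distance
$r$ of $e_{j}$, and $|F(p)-p_{\ast}-A(p-p_{\ast})|\leq\frac16|p-p_{\ast}|$ within
distance $r$ of $p_{\ast}$. By (A3) and continuity, there are $m$ and $d_{0}>0$
such that $F^{m}$ maps $K\cap\{d\leq d_{0}\}$ to within $r/2$ of $p_{\ast}$. By
Lemma \ref{basin} and compactness, some even iterate of $F$ maps
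$K\cap\{d\geq d_{0}\}$ to within $r/2$ of $\zeta$. Now let $\epsilon$ be small.

If $d(p_{n})\geq d_{0}$ for some $n\geq2$, then by (\ref{track}) some later
$p_{l}$ lies within $r$ of a point $e_{j}$. The inequality
\[
|p_{l+2}-e_{j}|\leq\tfrac12|p_{l}-e_{j}|+(1+\Lambda)\epsilon
\]
can then be iterated, and the second alternative follows.

Otherwise $w_{n}:=p_{n}-p_{\ast}$ eventually satisfies $|w_{n}|\leq r$ and
$w_{n+1}=Aw_{n}+b_{n}$, with $|b_{n}|\leq\epsilon+|w_{n}|/6$. Both eigenvalues of
$A$ are at distance $g$ from the unit circle. Since $(w_{n})$ is bounded, each
of its two orthonormal eigencoordinates has upper limit at most
$\limsup|b_{n}|/g$ in absolute value. As $\sqrt2/g<3$, we find that
$\limsup|w_{n}|\leq3\epsilon+\frac12\limsup|w_{n}|$, which gives the first
alternative.
\end{proof}

\section{Chaos Induced by Output Perturbations}

At the saddle $p_{\ast}$, the number $g$ is the distance from the eigenvalues to
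the unit circle. It turns out that the same number governs the 2-cycle,
although the latter is superstable. In the language of control theory, the two
orbits have the same stability radius (\emph{cf}.\ \cite{HP}).

\subsection{Regularity below the threshold}

Since $g+g^{2}=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
(\alpha+\beta)^{2}\leq\phi\alpha^{2}+\phi^{2}\beta^{2}\qquad
(\alpha,\beta\in\mathbb{R}), \label{CS}
\end{equation}
and this is the only estimate that we need at either orbit.

\begin{theorem}
\label{reg1} There is a constant $C$ such that, for all small $\epsilon$, every
$G\in\mathcal{P}_{1}(\epsilon,g-C\epsilon)$ is regular and has at most one fixed
point and one 2-cycle.
\end{theorem}

\begin{proof}
Lemma \ref{local} applies to every orbit $(p_{n})$ of $G$. Suppose that two
points with difference $w$ lie within $C_{0}\epsilon$ of
$q\in\{p_{\ast},e_{0},e_{1}\}$. The difference of their images is
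\[
w'=F'(q)w+b,\qquad |b|\leq\ell|w|,\qquad \ell=g-C\epsilon+O(\epsilon).
\]
Choose $C$ so that $\ell<g$, and put $\kappa:=1-\phi^{2}\ell^{2}>0$.

If $q=p_{\ast}$, then in orthonormal eigencoordinates $w=(u,s)$ we have
$u'=-\phi u+b_{u}$ and $s'=-g^{2}s+b_{s}$. By (\ref{CS}),
\[
u'^{2}\geq\phi u^{2}-\phi b_{u}^{2},\qquad s'^{2}\leq g^{2}s^{2}+\phi b_{s}^{2}.
\]
Hence the form $Q(w):=u^{2}-s^{2}$ satisfies
\begin{equation}
Q(w')-Q(w)\geq g|w|^{2}-\phi|b|^{2}\geq g\kappa|w|^{2}. \label{Qs}
\end{equation}
For an orbit that stays near $p_{\ast}$, we take $w=p_{n+1}-p_{n}$ and sum, to
obtain $\sum|p_{n+1}-p_{n}|^{2}<\infty$. All its limit points are therefore fixed
points. Applied to the difference of two fixed points, (\ref{Qs}) shows that
they coincide, so the orbit converges.

If $q=e_{0}$, then $w'=(b_{1},b_{2}-w_{2})$ in the original coordinates. Define
$Q_{0}(w):=|w|^{2}+\phi w_{2}^{2}$ and $Q_{1}(w):=|w|^{2}+\phi w_{1}^{2}$. By
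(\ref{CS}),
\[
Q_{1}(w')=\phi^{2}b_{1}^{2}+(b_{2}-w_{2})^{2}\leq\phi^{2}|b|^{2}+\phi w_{2}^{2}
\leq Q_{0}(w)-\kappa|w|^{2}.
\]
The same holds at $e_{1}$ with $Q_{0}$ and $Q_{1}$ interchanged. For an orbit
that stays near $\zeta$, the differences $p_{n+2}-p_{n}$ thus decay
geometrically, and the orbit converges to a 2-cycle. The same inequalities show
that two such cycles coincide.
\end{proof}

\subsection{Arbitrary disk dynamics at the threshold}

An ordinary cutoff function can increase the slope of a perturbation by a fixed
factor, which we cannot afford. The familiar remedy is to cut off on a
logarithmic scale.

\begin{lemma}
\label{glue} Let $P_{0},P_{1}$ be smooth maps near $q$, with $P_{0}(q)=P_{1}(q)$
and $\|P_{i}'(q)\|<L$. For all small $r$, there is a smooth map $P$ on the disk
$|p-q|\leq r$ that equals $P_{1}$ near $q$ and $P_{0}$ near the boundary, and
satisfies $\|P'\|<L$ and $|P-P_{0}|\leq2Lr$.
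\end{lemma}

\begin{proof}
For small $r$ we have $\|P_{i}'\|\leq L'<L$ on the disk, and so
$|P_{1}(p)-P_{0}(p)|\leq2L|p-q|$. Let $\beta:\mathbb{R}\rightarrow[0,1]$ be
smooth, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-1,\infty)$, with
$|\beta'|\leq1$. Set
\[
P:=P_{0}+\beta\bigl(\sigma\log(|p-q|/r)\bigr)(P_{1}-P_{0}).
\]
Then $P'$ is a convex combination of $P_{0}'$ and $P_{1}'$ plus a term of norm at
most $2L\sigma$, and it suffices to take $\sigma>0$ small.
\end{proof}

We shall push the 2-cycle slightly into the square, make it elliptic, and then
spread the desired dynamics over a long cycle of small disks. The last step is
the device of Ruelle and Takens \cite{RT}; see \cite{BGH} for a much stronger
form of it near the identity. Let $\mathbb{D}$ denote the closed unit disk.

\begin{theorem}
\label{univ} For all small $\epsilon$ the following holds. Given any
orientation-preserving smooth embedding $T:\mathbb{D}\rightarrow\mathbb{D}$,
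there are a smooth $G\in\mathcal{P}_{1}(\epsilon,g-\epsilon/8)$ commuting with
$R$, an integer $N\geq1$ and an affine embedding $\iota:\mathbb{D}\rightarrow X$
such that $G^{N}\circ\iota=\iota\circ T$.
\end{theorem}

\begin{proof}
Put $t:=\epsilon/2$ and $L:=g-t/4$. Fix a smooth $R$-invariant function $\chi$
with values in $[0,1]$ that equals $1$ near $\zeta$ and $0$ near the closed
diagonal. Define
\[
P_{0}:=\chi\cdot\bigl((t^{2},t^{2})-tF\bigr),\qquad G_{0}:=F+P_{0}.
\]
Then $\sup|P_{0}|<\epsilon$ and $\|P_{0}'\|=O(t)$. Moreover, $G_{0}$ maps $X$ into
itself, since it is a convex combination of $F$ and the map
$(1-t)F+(t^{2},t^{2})$, whose values lie in the open square.

Formula (\ref{model}) is analytic in a full neighborhood of $e_{0}$, where
$RG_{0}=(1-t)RF+(t^{2},t^{2})$. As $RF'(e_{0})$ is nilpotent, the implicit
function theorem yields a fixed point $q=(1-t,0)+O(t^{2})$ of $RG_{0}$. Its
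coordinates satisfy $y=(1-t)y(1-x)/D+t^{2}$, so $y>0$ and $q$ lies in the open
square. By (A2),
\[
M:=RF'(q)=\begin{pmatrix}0&-1-t\\0&t\end{pmatrix}+O(t^{2}).
\]
The matrix
\[
J_{0}:=M+a\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
has trace $O(t)$ and determinant $a(1+t+a)+O(t^{2})$. We choose
\[
a=g-\frac{g}{\sqrt5}\,t+O(t^{2})
\]
so that the determinant is $1$. Since $g/\sqrt5>1/4$, we have
$\|J_{0}-M\|=a<L$ for small $t$. Also $J_{0}=W\Omega_{0}W^{-1}$ for some rotation
$\Omega_{0}$ and invertible matrix $W$. From now on $t$ is fixed, and implied
constants may depend on $t$ and $T$.

By the disk theorem \cite[Ch.~8, Theorem 3.1]{Hi}, there is a smooth isotopy
$(T_{s})_{0\leq s\leq1}$ of the plane, supported in the interior of a closed disk
$\mathbb{B}\supset\mathbb{D}$, with $T_{0}=\id$ and $T_{1}|_{\mathbb{D}}=T$. Let
$N$ be a large power of $2$. The diffeomorphisms
$k_{j}:=T_{(j+1)/N}\circ T_{j/N}^{-1}$ satisfy
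\[
k_{N-1}\circ\cdots\circ k_{0}=T_{1},\qquad\|k_{j}'-I\|=O(1/N).
\]
Choose a rotation $\Omega=\Omega_{0}+O(1/N)$ through an odd multiple of $2\pi/N$,
so that $\Omega$ has order $N$. Then $J:=W\Omega W^{-1}$ satisfies
$\|J-M\|\leq a+O(1/N)<L$.

Apply Lemma \ref{glue}, with $r\leq1/N$, to $P_{0}$ and
\[
P_{1}(p):=R\bigl(q+J(p-q)\bigr)-F(p),
\]
noting that $P_{1}(q)=P_{0}(q)$ and $P_{1}'(q)=R(J-M)$. We obtain a map $G$ such
that $H:=RG$ equals $q+J(p-q)$ near $q$. Define
\[
\iota_{j}(z):=q+W\Omega^{j}(z_{0}+\mu z).
\]
If first $z_{0}\neq0$ and then $\mu>0$ are small, the sets
$\iota_{j}(\mathbb{B})$, $0\leq j<N$, are disjoint and lie in the region where $H$
is affine. On $\iota_{j}(\mathbb{B})$ we have $H=\iota_{j+1}\circ\iota_{j}^{-1}$,
and we replace this by $\iota_{j+1}\circ k_{j}\circ\iota_{j}^{-1}$. The new map is
smooth, and on this set its derivative is
\[
W\Omega^{j+1}k_{j}'\,\Omega^{-j}W^{-1}=J+O(1/N),
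\]
regardless of $z_{0}$ and $\mu$. Hence $\|G'-F'\|\leq a+O(1/N)<L$ there.

Finally, we make the mirror-image changes near $Rq$, so that $G$ commutes with
$R$. For small $r$, the amplitude is still less than $\epsilon$ and
$G(X)\subset X$. As $X$ is convex, $\Lip(G-F)\leq L$. Since $N$ is even,
$G^{N}=H^{N}$, and since $\iota_{N}=\iota_{0}$, we have
$H^{N}\circ\iota_{0}=\iota_{0}\circ T$ on $\mathbb{D}$.
\end{proof}

Taking for $T$ the Smale horseshoe or the Plykin map of a disk into its
interior (see \cite{KH}), we obtain the following result, which completes the
case $k=1$ of Theorem \ref{main}.

\begin{corollary}
Horseshoes, transverse homoclinic orbits and hyperbolic strange attractors with
open basins are produced by smooth symmetric output perturbations of
arbitrarily small amplitude and slope less than $g$. No smaller number can
replace $g$.
\end{corollary}

\section{Chaos Induced by Input Distortions}

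Input distortions are determined by two functions of one variable, and so they
are much more rigid than output perturbations. They can destroy the
hyperbolicity of $p_{\ast}$ well before they can create chaos, and the method of
Theorem \ref{reg1} does not reach their thresholds.

In the next three subsections, $k$ is $2$ or $3$ and
$G=F\circ\psi\in\mathcal{P}_{k}(\epsilon,L)$, where $\epsilon$ is small and
$1\leq L\leq L_{k}$. The difference quotients of $\psi_{1}$ and $\psi_{2}$ lie in
$[1-L,1+L]\subset[-1,3]$, and we shall use the fact that
\begin{equation}
d_{1}d_{2}\geq1-L^{2}\qquad\text{for all }d_{1},d_{2}\in[1-L,1+L]. \label{prod}
\end{equation}

\subsection{Reduction to a neighborhood of the saddle}

Let $(p_{n})$ be an orbit of $G$. The points $z_{n}:=\psi(p_{n})$ satisfy
$z_{n+1}=\psi(F(z_{n}))$, and so form a $\sqrt2\,\epsilon$-pseudo-orbit. By Lemma
\ref{local}, both sequences eventually stay within $O(\epsilon)$ of $p_{\ast}$,
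or both follow $\zeta$ to within $O(\epsilon)$.

In the second case, the differences $w_{n}:=p_{n+2}-p_{n}$ satisfy
\[
w_{n+1}=\bigl(F'(e_{j})+O(\epsilon)\bigr)\Delta_{n}w_{n},
\]
where $j$ alternates and $\Delta_{n}$ is a diagonal matrix of norm at most $3$.
Diagonal matrices commute and $F'(e_{0})F'(e_{1})=0$. Hence
$|w_{n+2}|=O(\epsilon)|w_{n}|$, and the orbit converges to a 2-cycle.

To treat the first case, we move the origin to $p_{\ast}$. On a closed disk of
radius $O(\epsilon)$ about $p_{\ast}$ that contains the tails of both sequences,
write $F(z)=A(z+\nu_{0}(z))$, so that $\Lip\nu_{0}=O(\epsilon)$. Extend $\nu_{0}$
to the plane by composing it with the nearest-point projection onto the disk,
and extend $\psi_{i}-\id$ to $\mathbb{R}$ by constants. With
$\nu:=\nu_{0}\circ\psi$, the tail of $(p_{n})$ is an orbit of a map of the whole
plane, which we again call $G$:
\begin{equation}
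G=A(\psi+\nu),\qquad\Lip\nu=O(\epsilon). \label{ext}
\end{equation}
If $k=3$, this map commutes with $R$. Define
\[
S:=\begin{cases}G^{2},&k=2,\\ RG,&k=3,\end{cases}\qquad\quad
\delta(p):=S(p)-p .
\]
Since $S^{2}=G^{2}$ when $k=3$, it suffices in both cases to prove that every
bounded orbit of $S$ converges. When $k=3$ we also use the symmetric matrix
\begin{equation}
B:=A^{-1}R=-(I+\phi R),\qquad\text{for which}\qquad BS=A^{-1}G. \label{Bdef}
\end{equation}

We first show that a point which moves little under $S$ is close to a fixed
curve.

\begin{lemma}
\label{curve} There is a curve $\gamma(y)=(h(y),y)$, $y\in\mathbb{R}$, with
$\Lip h=O(1)$, such that $|p-\gamma(y)|=O(|\delta(p)|)$ for all $p=(x,y)$.
\end{lemma}

\begin{proof}
If $k=2$, let $\rho(p)$ be the second coordinate of
\[
A^{-1}\delta(p)=(\psi+\nu)(G(p))+(\phi I+R)p .
\]
The second coordinate of $G(p)$ is $g\psi_{1}(x)-\psi_{2}(y)$ plus a function with
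Lipschitz constant $O(\epsilon)$. The difference quotients of $\rho$ in $x$ thus
have the form $1+gd_{1}d_{2}+O(\epsilon)$, with $d_{i}\in[1-L,1+L]$. By
(\ref{prod}) they are at least $1-g^{3}-O(\epsilon)\geq1/2$.

If $k=3$, let $\rho(p)$ be the second coordinate of
\[
B\delta(p)=(\psi+\nu)(p)+(I+\phi R)p .
\]
Its difference quotients in $x$ are $\phi+O(\epsilon)\geq1/2$.

In both cases $\Lip\rho=O(1)$ and $\rho=O(|\delta|)$. So $\rho(\cdot,y)$ has a
unique zero $h(y)$, with $\Lip h\leq2\Lip\rho$ and $|x-h(y)|\leq2|\rho(x,y)|$.
\end{proof}

\subsection{An approximate potential}

The field $\psi$ is the gradient of
\[
\Psi(x,y):=\int_{0}^{x}\psi_{1}+\int_{0}^{y}\psi_{2}.
\]
Lyapunov functions of the kind used in \cite{MW} depend on the convexity of such
a potential. Here $\Psi$ need not be convex, and we use the following
substitute. It is closely related to the interpolation inequalities for smooth
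hypoconvex functions \cite{RGP}, but has a direct proof.

\begin{lemma}
\label{breg} For all $p,p'\in\mathbb{R}^{2}$,
\[
4\bigl[\Psi(p')-\Psi(p)-\psi(p)\cdot(p'-p)\bigr]\geq
|\psi(p')-\psi(p)|^{2}-(L^{2}-1)|p'-p|^{2}.
\]
\end{lemma}

\begin{proof}
We may treat the coordinates separately. With $u(t):=\psi_{i}(x+t)-\psi_{i}(x)$,
we must show that
\[
\Theta(t):=4\int_{0}^{t}u-u(t)^{2}+(L^{2}-1)t^{2}\geq0 .
\]
This function is locally Lipschitz and vanishes at $0$. Almost everywhere,
\[
\Theta'(t)=2t\left[\frac{u(t)}{t}\bigl(2-u'(t)\bigr)+L^{2}-1\right].
\]
Both $u(t)/t$ and $2-u'(t)$ lie in $[1-L,1+L]$, so the bracket is nonnegative by
(\ref{prod}). Hence $\Theta$ has its minimum at $0$.
\end{proof}

The remaining term $\nu$ in (\ref{ext}) is not a gradient. It cannot simply be
treated as an error, because its contribution along an orbit is of first order
in the step $\delta$, whereas the gain in Lemma \ref{breg} is of second order.
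However, every field has a potential along a curve, and Lemma \ref{curve} says
that short steps occur only near $\gamma$.

\begin{lemma}
\label{pot} There is a continuous function $\Phi:\mathbb{R}^{2}\rightarrow
\mathbb{R}$ such that
\[
E(p,p'):=\Phi(p')-\Phi(p)-A^{-1}G(p)\cdot(p'-p)
\]
has the following properties:
\begin{itemize}
\item[(i)] $E(b,p)=O(|p-b|^{2})$ whenever $S(b)=b$;
\item[(ii)] for every $p$,
\[
4E(p,S(p))\geq\bigl|A^{-1}\bigl(G(S(p))-G(p)\bigr)\bigr|^{2}
-\bigl(L^{2}-1+O(\epsilon)\bigr)|\delta(p)|^{2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $p=(x,y)$, put $v(p):=p-\gamma(y)$ and
\[
U(p):=\int_{0}^{y}\nu(\gamma(t))\cdot\gamma'(t)\,dt+\nu(p)\cdot v(p).
\]
Let $p'=(x',y')$. Since $p'-p=\gamma(y')-\gamma(y)+v(p')-v(p)$, we have
\begin{align*}
U(p')-U(p)-\nu(p)\cdot(p'-p)
&=\int_{y}^{y'}\bigl(\nu(\gamma(t))-\nu(p)\bigr)\cdot\gamma'(t)\,dt\\
&\quad+\bigl(\nu(p')-\nu(p)\bigr)\cdot v(p').
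\end{align*}
By Lemma \ref{curve}, both $|v(p')|$ and $|\gamma(t)-p|$, for $t$ between $y$ and
$y'$, are $O(|p'-p|+|\delta(p)|)$. Setting $\Phi:=\Psi+U$, we therefore obtain
\begin{align*}
E(p,p')&=\Psi(p')-\Psi(p)-\psi(p)\cdot(p'-p)\\
&\quad+O(\epsilon)\,|p'-p|\bigl(|p'-p|+|\delta(p)|\bigr).
\end{align*}
As $\psi$ is Lipschitz, this gives (i). For (ii), take $p'=S(p)$, apply Lemma
\ref{breg}, and note that by (\ref{ext}) the vectors $\psi(p')-\psi(p)$ and
$A^{-1}(G(p')-G(p))$ differ by $O(\epsilon)|\delta(p)|$.
\end{proof}

\subsection{Regularity below the thresholds}

\begin{theorem}
\label{reg23} There is a constant $C$ such that, for all small $\epsilon$ and
$k=2,3$, every map in $\mathcal{P}_{k}(\epsilon,L_{k}-C\epsilon)$ is regular.
\end{theorem}

\begin{proof}
Let $L:=L_{k}-C\epsilon$, with $\epsilon$ so small that $L\geq1$. We shall find a
continuous function $V$ and a number $\kappa>0$ such that
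\begin{align}
V(S(p))-V(p)&\geq\kappa|\delta(p)|^{2}&&\text{for all }p, \label{V1}\\
V(p)-V(b)&=O(|p-b|^{2})&&\text{whenever }S(b)=b. \label{V2}
\end{align}

Suppose first that $k=2$, and define
\[
V(p):=\Phi(p)+\Phi(G(p))-A^{-1}G(p)\cdot p-\tfrac14|A^{-1}\delta(p)|^{2}.
\]
Here $G(S(p))-G(p)=\delta(G(p))$. The matrix $A^{-1}$ is symmetric, and
$|A^{-1}w|\geq g|w|$ for all $w$. Thus Lemma \ref{pot}(ii) yields
\begin{align*}
V(G(p))-V(p)&=E(p,S(p))-\tfrac14|A^{-1}\delta(G(p))|^{2}
+\tfrac14|A^{-1}\delta(p)|^{2}\\
&\geq\tfrac14\bigl(1+g^{2}-L^{2}-O(\epsilon)\bigr)|\delta(p)|^{2}.
\end{align*}
Since $1+g^{2}-L^{2}=L_{2}^{2}-L^{2}\geq2C\epsilon$, the coefficient is positive
if $C$ is large, and two applications of the inequality give (\ref{V1}). If
$S(b)=b$, then $b':=G(b)$ is also fixed by $S$, and $G(b')=b$. Write $p=b+w$ and
$G(p)=b'+w'$, so that $w'$ and $\delta(p)$ are $O(|w|)$. By Lemma \ref{pot}(i),
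\[
\Phi(p)+\Phi(G(p))=\Phi(b)+\Phi(b')+A^{-1}b'\cdot w+A^{-1}b\cdot w'+O(|w|^{2}).
\]
The two first-order terms cancel against those of $A^{-1}G(p)\cdot p$, which
proves (\ref{V2}).

Suppose next that $k=3$, and define
\[
V(p):=\Phi(p)-\tfrac12Bp\cdot p-\tfrac14|B\delta(p)|^{2}.
\]
By (\ref{Bdef}), $A^{-1}(G(S(p))-G(p))=B\delta(S(p))$. Writing $\delta$ for
$\delta(p)$ and using Lemma \ref{pot}(ii), we obtain
\begin{align*}
V(S(p))-V(p)&=E(p,S(p))+\tfrac12B\delta\cdot\delta
-\tfrac14|B\delta(S(p))|^{2}+\tfrac14|B\delta|^{2}\\
&\geq\tfrac14\bigl(|(B+I)\delta|^{2}-(L^{2}+O(\epsilon))|\delta|^{2}\bigr)\\
&=\tfrac14\bigl(\phi^{2}-L^{2}-O(\epsilon)\bigr)|\delta|^{2},
\end{align*}
because $B+I=-\phi R$. This gives (\ref{V1}) for large $C$. If $S(b)=b$, then
$A^{-1}G(b)=Bb$, and (\ref{V2}) again follows from Lemma \ref{pot}(i).

We deduce convergence by an argument of \L ojasiewicz type (\emph{cf}.\
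\cite{AMA}). Let $a_{n}=(x_{n},y_{n})$ be a bounded orbit of $S$. By (\ref{V1}),
$V(a_{n})$ increases to a limit $V_{\infty}$ and $\delta(a_{n})\rightarrow0$. So
every limit point $b$ of the orbit satisfies $S(b)=b$ and $V(b)=V_{\infty}$. Also
$|a_{n}-\gamma(y_{n})|\rightarrow0$ by Lemma \ref{curve}, and it is enough to
show that $y_{n}$ converges.

Assume instead that $y_{-}:=\liminf y_{n}<y_{+}:=\limsup y_{n}$. As the steps tend
to zero, $\gamma(y)$ is a limit point of the orbit for every
$y\in[y_{-},y_{+}]$. Put $\tau_{n}:=(V_{\infty}-V(a_{n}))^{1/2}$. Whenever
$y_{n}\in[y_{-},y_{+}]$, we may apply (\ref{V2}) with $b=\gamma(y_{n})$, and Lemma
\ref{curve} then gives $\tau_{n}=O(|\delta(a_{n})|)$. On the other hand, by
(\ref{V1}),
\[
\kappa|\delta(a_{n})|^{2}\leq\tau_{n}^{2}-\tau_{n+1}^{2}
\leq2\tau_{n}(\tau_{n}-\tau_{n+1}).
\]
Hence $\kappa|\delta(a_{n})|=O(\tau_{n}-\tau_{n+1})$ for these $n$. Since
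$(\tau_{n})$ is nonincreasing, the steps that start in the strip
$y_{-}\leq y\leq y_{+}$ have finite total length. But the steps tend to zero and
the orbit crosses the middle half of the strip infinitely often, which is a
contradiction.
\end{proof}

\subsection{Chaos on an invariant arc}

We now return to the original coordinates and show that both thresholds are
attained. Two facts about continuous self-maps $T$ of a compact interval will be
used; both are proved in \cite[Ch.~4]{ALM}. If $T$ is piecewise monotone, its
entropy is $\max\{0,\lim n^{-1}\log\operatorname{Var}T^{n}\}$ (Misiurewicz and
Szlenk). Entropy is lower semicontinuous in the uniform norm (Misiurewicz).

\begin{lemma}
\label{tent} If $b>1$ and $ab>1$, there is a smooth map
$T:[-1,1]\rightarrow[-1,1]$ with positive entropy and $-b<T'<a$. If also $a>1$,
then $T$ can be chosen to be odd.
\end{lemma}

\begin{proof}
Choose $\beta\in(1,b)$ with $a\beta>1$, and then $\alpha$ slightly larger than
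$1/\beta$, so that $\alpha<\min\{a,1\}$ and $1<\alpha\beta\leq1+\alpha$. The skew
tent map
\[
T_{0}(s):=\min\{1+\alpha s,\,1-\beta s\}
\]
sends $[1-\beta,1]$ into itself and $[1-\beta,0]$ into $[0,1]$. Hence
$|(T_{0}^{2})'|\geq\alpha\beta>1$ on $[1-\beta,1]$ except at finitely many points,
and $T_{0}$ has positive entropy there. Extend it from this interval to
$\mathbb{R}$ by constants.

If $a>1$, choose instead $1<\alpha<\min\{a,b,2\}$. Let $T_{0}$ be the odd function
equal to $s$ on $[0,1]$, to $1+\alpha\min\{s-1,2-s\}$ on $[1,2]$, and to $1$ on
$[2,\infty)$. Its restriction to $[1,2]$ has entropy $\log\alpha$.

In either case, convolution with a narrow even mollifier preserves the bounds on
the values and slopes, as well as oddness. By semicontinuity, the result has
positive entropy on a large interval $[-m,m]$, which we rescale to $[-1,1]$.
\end{proof}

Such a map can be implanted exactly, because a curve that is a graph over both
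axes allows us to prescribe $\psi_{1}$ and $\psi_{2}$ separately.

\begin{lemma}
\label{implant} Let $0<c<1$, $D_{c}:=c(2-c)$ and $L>\sqrt{1+D_{c}^{2}}$. There
are an arbitrarily short closed interval $Y$ about $f(c)$, and smooth functions
$\psi_{1},\psi_{2}$ on $Y$ with values arbitrarily close to $c$ and
$|\psi_{i}'-1|<L$, such that $F\circ\psi$ maps an arc in $Y^{2}$ into itself with
positive entropy. If $L>1+D_{c}$, we can take $\psi_{1}=\psi_{2}$.
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{tent} with $a=(L-1)/D_{c}$ and $b=(L+1)/D_{c}$, choosing
it to be odd if $L>1+D_{c}$. Put $T_{\mu}(s):=\mu T(s/\mu)$ for $|s|\leq\mu$. By
the symmetry of $F$, we can write
\[
\Gamma(s):=F(c+s,c-s)=(\omega(s),\omega(-s)),
\]
where $\omega(0)=f(c)$ and, by (A2), $\omega'(0)=-1/D_{c}$. For small $\mu$, the
function $\omega$ is a diffeomorphism of $[-\mu,\mu]$ onto an interval $Y$. Define
\[
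\psi_{1}(\omega(s)):=c+T_{\mu}(s),\qquad\psi_{2}(\omega(s)):=c-T_{\mu}(-s).
\]
These functions coincide if $T$ is odd. We have
$\psi(\Gamma(s))=(c+T_{\mu}(s),c-T_{\mu}(s))$, and therefore
\[
F\circ\psi\circ\Gamma=\Gamma\circ T_{\mu}.
\]
Finally, $\psi_{i}'(\omega(s))=T'(\pm s/\mu)/\omega'(s)$. The values of $-D_{c}T'$
form a compact subset of $(1-L,1+L)$, so $|\psi_{i}'-1|<L$ when $\mu$ is small.
\end{proof}

\begin{theorem}
\label{chaos23} For all small $\epsilon$ and $k=2,3$, the class
$\mathcal{P}_{k}(\epsilon,L_{k}-\epsilon/8)$ contains a smooth chaotic map.
\end{theorem}

\begin{proof}
Let $L:=L_{k}-\epsilon/8$, $t:=\epsilon/3$ and $c:=x_{\ast}-t$. Then
\[
D_{c}=1-(g+t)^{2}=g-2gt-t^{2}<g-t .
\]
If $k=3$, it follows that $L>1+D_{c}$. If $k=2$, then because $L_{2}/4<2g/3$, we
have for small $\epsilon$
\[
L^{2}>1+g^{2}-L_{2}\epsilon/4>1+(g-t)^{2}>1+D_{c}^{2}.
\]
Thus Lemma \ref{implant} applies. By (A3), $|f(c)-c|\leq13t/9$, so we may assume
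that $|\psi_{i}-\id|<2t$ on $Y$. Extend $\psi_{i}-\id$ to a smooth function
supported in $[1/4,1/2]$, with amplitude at most $\epsilon$ and slope less than
$L$, using the same extension for both inputs when $k=3$. The functions
$\psi_{i}$ then fix $0$ and $1$ and map $(0,1)$ into itself, so
$\psi(X)\subset X$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Large Distortions and Comparisons}

Since $L_{2}$ and $L_{3}$ exceed $1$, a small input distortion must reverse the
direction of a response curve, and with a definite steepness, before it can
cause chaos. When the amplitude is unrestricted, any reversal can suffice, while
monotone responses never do. The proof of the latter fact adapts the classical
argument for planar competitive maps \cite{dMS,Sm}.

\begin{theorem}
\label{large} If $\psi_{1},\psi_{2}$ are continuous and nondecreasing and
$\psi(X)\subset X$, then $F\circ\psi$ is regular. In particular, every map in
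$\mathcal{P}_{2}(1,1)$ is regular. For every $L>1$, the class
$\mathcal{P}_{3}(1,L)$ contains a smooth chaotic map.
\end{theorem}

\begin{proof}
Let $p_{n}=(x_{n},y_{n})$ be an orbit and put $w_{n}:=p_{n+2}-p_{n}$. By the signs
in (A2), if $w_{n}$ lies in the closed second quadrant, then $w_{n+1}$ lies in the
closed fourth quadrant, and vice versa. If this ever occurs, the sequences
$(p_{2n})$ and $(p_{2n+1})$ are eventually monotone in each coordinate.

Otherwise, the two coordinates of each $w_{n}$ are nonzero and have the same
sign. By (\ref{gates}), $x_{n+1}=(1-\psi_{1}(x_{n}))(1-y_{n+1})$. So if $w_{n+1}$
is positive, then $\psi_{1}(x_{n+2})<\psi_{1}(x_{n})$ and $w_{n}$ is negative.
Likewise, if $w_{n+1}$ is negative, then $w_{n}$ is positive. The signs alternate,
and the two sequences are again monotone in each coordinate.

In either case they have limits $q,q'$ in the closed triangle $x+y\leq1$. If one
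of these, say $q$, were the origin, then (\ref{gates}) would give
$\psi(q')=(1,1)$. This would force $q'\notin X$, so $q'=(0,0)$, and then
$\psi\equiv(1,1)$ by monotonicity, which is excluded. Hence both limits lie in
$X$.

Given $L>1$, choose $c$ so small that $D_{c}<L-1$, and take $\psi_{1}=\psi_{2}$
from Lemma \ref{implant}. As $0\in(1-L,1+L)$, this function has a smooth extension
$[0,1]\rightarrow(0,1)$ that is locally constant outside a slightly larger interval
and has all its slopes in $(1-L,1+L)$.
\end{proof}

Our results are collected in Table 1.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Perturbation & Amplitude & Chaos is possible exactly when\\\hline
outputs, symmetric or not & arbitrarily small & $L\geq2\sin(\pi/10)$\\\hline
inputs, independent & arbitrarily small & $L\geq2\sin(2\pi/10)$\\\hline
inputs, identical & arbitrarily small & $L\geq2\sin(3\pi/10)$\\\hline
inputs, identical or not & unrestricted & $L>1$\\\hline
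\end{tabular}

\medskip
Table 1. Slope thresholds for the minimal model
\end{center}

The table settles the role of symmetry. For output perturbations and for large
input distortions, symmetry has no effect on the threshold. For small input
distortions with $L_{2}\leq L<L_{3}$, chaos is possible, but only if the two
inputs are distorted differently.

\section{Concluding Remarks}

Rahman and Blackmore showed that small perturbations can make the minimal RSFF
model chaotic. We have found the exact slope at which this becomes possible, both
for the perturbations in their theorems and for those in their simulations, and
we have shown that below it every orbit converges. For output perturbations the
required derivatives are rather modest: a slope of $0.62$ is enough for a
hyperbolic strange attractor.

Several questions remain. Theorem \ref{main} gives the order of the correction to
each threshold at amplitude $\epsilon$, but not its coefficient. Theorem
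\ref{univ} realizes invertible dynamics only, so for snap-back repellers we know
just that the threshold is at least $L_{1}$. For input distortions we have proved
positive entropy, but not that the chaotic set attracts a set of positive area.
Finally, our examples near the thresholds live on very small scales. It would be
useful to know the largest entropy available at a given slope, and how much of
this chaos survives the noise present in a physical circuit.

\end{document}
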